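\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OOO}{\mathcal O}
\newcommand{\NNN}{\mathcal N}
\newcommand{\CCC}{\mathcal C}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Zariski $K3$ surfaces in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $K3$ surfaces in characteristic $3$ that are birational to purely inseparable triple covers of a rational surface. Every supersingular $K3$ surface of Artin invariant at most $7$ has this property, and none of Artin invariant $10$ has it. Those of Artin invariant at least $8$ depend on exactly four moduli. We divide their covers into three types and give equations for two of the types.
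\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The ground field $k$ is algebraically closed of characteristic $3$.

A surface is called a \emph{Zariski surface} if it has a purely inseparable rational map of degree $3$ onto a rational surface. A Zariski $K3$ surface $X$ is supersingular. Its N\'eron--Severi lattice $\NS(X)$ has rank $22$ and discriminant $-3^{2\sigma(X)}$, where $1\le\sigma(X)\le10$ is the Artin invariant. The supersingular $K3$ surfaces of Artin invariant $\sigma$ have $\sigma-1$ moduli \cite{Artin,Ogus}.

Shimada and Zhang \cite[Theorem 1.6]{SZ} proved that every supersingular $K3$ surface with $\sigma\le6$ is birational to a purely inseparable triple cover of $\P^1\times\P^1$ with ten cusps. In characteristic $2$ all supersingular $K3$ surfaces are Zariski surfaces, by Rudakov and Shafarevich \cite{RS78}. Katsura and Sch\"utt \cite{KS20} asked whether this holds in every characteristic.

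In this paper we allow arbitrary covers, with arbitrary singularities. The main results are Theorems \ref{thm:main}--\ref{thm:example}.

\begin{theorem}\label{thm:main}
Let $X$ be a supersingular $K3$ surface.

{\rm(1)} If $\sigma(X)\le7$, then $X$ is a Zariski surface.

{\rm(2)} If $\sigma(X)=10$, then $X$ is not a Zariski surface.

{\rm(3)} The Zariski $K3$ surfaces with $\sigma\ge8$ belong to finitely many families, each with at most four moduli. This bound is attained for $\sigma=8$.
\end{theorem}

Assertion (2) concerns every surface of Artin invariant $10$. By (3), the Artin invariant does not determine whether $X$ is a Zariski surface. Both assertions rest on the following classification.

\begin{theorem}\label{thm:class}
Let $X$ be a supersingular $K3$ surface with $\sigma(X)\ge8$, and let $X\dashrightarrow S$ be a purely inseparable map of degree $3$ onto a rational surface. Then one of the following holds.
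\begin{itemize}
\item[{\rm(A)}] The map is birational to the cover
$$z^3=\frac{x^3-wd-\beta}{d\cdot x-\gamma}$$
of the $(w,x)$-plane, where $d,\beta,\gamma\in k[w^3]$ have degrees at most $3,6,6$ in $w$.
\item[{\rm(B)}] The map is birational to the cover $z^3=xy-qw$ of the surface
$$y^2-wxy=x^3+qw^2+\beta,$$
where $q,\beta\in k[w^3]$ have degrees at most $3,6$ in $w$.
\item[{\rm(C)}] There are disjoint $(-2)$-curves $\Phi,O$ and an effective divisor $A$ on $X$ with $A^2=0$, $A\Phi=3$ and $AO=1$. We have $k(S)=k(X)^3(w)$, where the polar divisor of $w$ is either $3A+\Phi+O$, or $3A+\Phi+2O+C$ with $C$ a $(-2)$-curve meeting $O$.
\end{itemize}
In cases {\rm(A)} and {\rm(B)} we have $\sigma(X)=8$. In case {\rm(C)} we have $\sigma(X)\le9$.
\end{theorem}

\begin{theorem}\label{thm:example}
Let $\ell_0,\ell_1,\ell_2\in k[t]$ be general polynomials of degree $1$. Then
\begin{equation}\label{eq:example}
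y^2+t^2xy+\ell_2(1+t^3\ell_1)\,y=x^3-t^6\ell_0\ell_2^3
\end{equation}
defines a Zariski $K3$ surface of Artin invariant $8$. These surfaces have four moduli.
\end{theorem}

One point remains open. We do not decide whether case (C) occurs with $\sigma\ge8$, and so we do not know whether there is a Zariski $K3$ surface with $\sigma=9$. See Question \ref{question}.

Zou \cite{Zou} has recently shown that all supersingular $K3$ surfaces with $\sigma\le9$ are unirational. Hence the general ones with $\sigma=8$ or $9$ are unirational without being Zariski surfaces. Quotients of singular $K3$ surfaces by vector fields are studied by Matsumoto \cite{Mat}, and the covers attached to $3$-divisible sets of cusps by Katsura and Sch\"utt \cite{KS26}. Our proof of Theorem \ref{thm:main}\,(1) uses ideas from this circle. The construction in \S\ref{sec:adjoint} is modelled on the Zariski decomposition for complex foliations \cite{Bru} and on the adjoint divisors of \cite{PS}.

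The plan is as follows. In \S\ref{sec:fol} we recall foliations and derive a numerical restriction on their singularities. In \S\ref{sec:lattice} we study $\NS(X)$ modulo $3$, and in \S\ref{sec:seven} we prove Theorem \ref{thm:main}\,(1). In \S\ref{sec:adjoint} we reduce Theorem \ref{thm:class} to nine numerical cases. Seven of them are excluded in \S\ref{sec:exclude}, and the other two are treated in \S\ref{sec:class}. The remaining proofs are in \S\ref{sec:end}.

\section{Foliations in characteristic $3$}\label{sec:fol}
We refer to \cite{Eke,RS76} for the following facts. A \emph{foliation} on a smooth projective surface $X$ is a saturated invertible subsheaf $F\subset T_X$ closed under third powers. Foliations correspond to the purely inseparable maps $\pi:X\to S=X/F$ of degree $3$ with $S$ normal. We put $K_F=-c_1(F)$.

Suppose that $F$ has no singular points. Then $F$ is generated by $\partial_x$ in suitable local coordinates $x,y$, and $S$ is smooth with coordinates $x^3,y$. The fields $\partial_y$ define a foliation $G$ on $S$, whose quotient is the Frobenius twist of $X$. Sections of $K_G$ are closed $1$-forms $h(x^3,y)\,dy$ on $X$, and
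\begin{equation}\label{eq:can}
K_X=K_F+\pi^*K_G,\qquad \pi^*K_S=K_X+2K_F.
\end{equation}
The cube of a $2$-form $f\,dx\wedge dy$ descends to the section $\zeta=f^3(d(x^3)\wedge dy)\otimes dy^{\otimes2}$ of $K_S+2K_G$. Write $\zeta=g\,\theta\otimes\Theta^{-2}$, where $\theta$ is a rational $2$-form on $S$ and $\Theta$ is a rational section of $G$. Then
\begin{equation}\label{eq:closed}
d(g\,\iota_\Theta\theta)=0,
\end{equation}
because $g\,\iota_\Theta\theta$ is $d(x^3)$ times the cube of a function on $X$.

Let $C\subset X$ be a curve with image $\bar C$. If $C$ is invariant under $F$, then $\pi^*\bar C=C$ and $\bar C$ is not $G$-invariant. Otherwise $\pi^*\bar C=3C$ and $\bar C$ is $G$-invariant. In particular, invariant curves have intersection numbers divisible by $3$.

For any foliation, a non-invariant curve satisfies
\begin{equation}\label{eq:tang}
K_FC+C^2\ge0,
\end{equation}
with equality only if $F$ is regular along $C$ and transverse to it. If $F$ is regular, we may apply this to $G$ and obtain
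\begin{equation}\label{eq:tangG}
B(\pi^*K_G+B)\ge0\quad\text{for every reduced invariant divisor $B$.}
\end{equation}

A singular point whose linear part is not nilpotent is formally either $x\partial_x+y\partial_y$ (a \emph{radial point}) or $x\partial_x-y\partial_y$ (a \emph{saddle}). So the radial points are the singular points whose linear part has non-zero trace. By Giraud \cite{Gir} (see also \cite{Pos}), finitely many blow-ups leave only singular points of these two kinds. Blowing up turns a saddle into two radial points and removes a radial point. Hence repeatedly blowing up singular points leads to a surface $X'$ on which $F$ is regular.

We call the points blown up, including the infinitely near ones, the \emph{centers}. Let $E_i$ be the total transform on $X'$ of the $i$-th exceptional curve. The integer $a_i=K_FE_i\ge0$ is the \emph{weight} of the center. A center is radial if and only if it has weight $1$ and its exceptional curve is not invariant.

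\begin{lemma}\label{lem:centers}
Let $C$ be a smooth rational invariant curve on a surface between $X'$ and $X$.

{\rm(1)} The weights of the centers on $C$ and its strict transforms add up to $K_FC+2$. The number of these centers is congruent to $C^2$ modulo $3$.

{\rm(2)} The exceptional curve of a center of weight $0$ is invariant and carries exactly two centers, both of weight $1$. A center of weight $0$ on $C$ is immediately followed on $C$ by a center of weight $1$.
\end{lemma}
\begin{proof}
The strict transform $C'\subset X'$ satisfies $K_FC'=-2$ and $3\mid C'^2$. This gives (1).

We prove (2) by descending induction on the center. Its exceptional curve is invariant by \eqref{eq:tang}. The centers on this curve have total weight $2$, and each one of weight $0$ is followed by one of weight $1$. Their number is $2$ modulo $3$, so there are exactly two, of weight $1$. The last assertion follows, because a transverse crossing of invariant curves is a singular point.
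\end{proof}

We call an invariant $(-2)$-curve $C$ with $K_FC=-1$ a \emph{tail}. By the lemma, a tail contains exactly one singular point, and this point is radial.

\begin{proposition}\label{prop:thirty}
Suppose that $X$ is a $K3$ surface and $S'=X'/F$ is rational. Then $\sum(4a_i-1)=30$, and on $X'$ we have $K_FK_{X'}=\sum a_i$ and $K_F^2=\sum(a_i-1)-24$.
\end{proposition}
\begin{proof}
Let $m$ be the number of centers. We have $K_{X'}=\sum E_i$, and $24+m=c_2(X')=K_F(K_{X'}-K_F)$. This gives the last two formulas. Since $c_2(S')=c_2(X')$, Noether's formula on $S'$ reads $(K_{X'}+2K_F)^2=3(-12-m)$. Expanding it gives the first formula.
\end{proof}

\section{N\'eron--Severi lattices modulo $3$}\label{sec:lattice}
Let $X$ be a supersingular $K3$ surface. By \cite{RS81}, $\NS(X)$ is the unique even hyperbolic lattice of rank $22$ with discriminant group $\F_3^{2\sigma}$. For a lattice $\Lambda$, let $\nu(\Lambda)$ be the rank of its form modulo $3$. Then
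$$\nu(X):=\nu(\NS(X))=22-2\sigma(X).$$
A root lattice $R$ has rank at most $2\nu(R)$, with equality only for $R=nA_2$. We have $\nu(E_6)=5$ and $\nu(E_7)=7$.

A pair of $(-2)$-curves $C,C'$ with $CC'=1$ is said to be \emph{linked} if $\xi(C-C')\not\equiv0\bmod3$ for some $\xi\in\NS(X)$. In that case
\begin{equation}\label{eq:linked}
\nu(X)\ge\nu(\Lambda)+2\quad\text{for every $\Lambda$ orthogonal to $C-C'$ modulo $3$.}
\end{equation}

\begin{lemma}\label{lem:prim}
If $\nu(X)\le6$, then every $nA_2$-configuration of $(-2)$-curves spans a primitive sublattice.
\end{lemma}
\begin{proof}
We have $n\le6$. If the lattice is not primitive, $\NS(X)$ contains a vector $\sum\pm(C_j-C_j')/3$ with three or six terms. With three terms this is a root. It is then effective up to sign and supported on the configuration, which is absurd. With six terms, \eqref{eq:linked} gives $\nu(X)\ge8$.
\end{proof}

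\begin{lemma}\label{lem:form}
Let $R$ be an $nA_2$-configuration, $n\ge0$, spanning a primitive sublattice. Then no foliation on $X$ is defined by a closed rational $1$-form $\eta$ whose divisor is supported on $R$.
\end{lemma}
\begin{proof}
Let $\CCC$ be the Cartier operator. The form $\CCC\eta$ also annihilates the foliation. The ratio $\CCC\eta/\eta$ is regular outside $R$, hence constant. If it is non-zero, we may assume $\eta=d\varphi/\varphi$. Then $\dv\varphi$ is divisible by $3$ outside $R$, and hence everywhere by primitivity. So $\varphi$ is a cube, which is absurd.

Thus $\eta$ is exact. The $1$-forms on the smooth locus of $xy=z^3$ are generated by $dx/x$ and $dz$, so $\eta$ has at most simple poles along $R$. An exact form has no simple poles. This contradicts $H^0(X,\Omega^1_X)=0$ \cite{RS76}.
\end{proof}

\begin{lemma}\label{lem:fibration}
Let $F$ be a foliation with $X/F$ rational. Suppose that $K_Ff=0$ for the fiber $f$ of a genus one fibration. Then $\nu(X)>6$.
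\end{lemma}
\begin{proof}
Assume $\nu(X)\le6$. The root lattice $R$ of the fibration has rank at most $12$, so the fibration is elliptic. By \eqref{eq:tang}, the general fiber is either invariant or everywhere transverse to $F$. In the first case the generic fiber of $S'$ is the Frobenius twist of that of $X$. In the second, the generic fiber of $X$ over $k(t)$ is the base change of that of $S'$ over $k(t^3)$.

Let $J$ and $J_0$ be the Jacobian fibrations of $X$ and $S'$. Passing to the Jacobian preserves $\chi(\OOO)$ and the types of the fibers up to multiplicity \cite[Chapter V]{CD}, \cite{LLR}. So $J_0$ is rational. Since $X'\to S'$ is a homeomorphism, the Shioda--Tate formula shows that $J$ and $J_0$ have the same Mordell--Weil rank, which is at most $8$. Hence $R=6A_2$, and all fibers of $J_0$ are irreducible.

The equation $y^2=x^3+a_2x^2+a_4x+a_6$ has discriminant $\Delta=a_2^2a_4^2-a_2^3a_6-a_4^3$. A fiber of type IV has $\ord\Delta\ge5$, so one of the six reducible fibers of $J$ is of type $\mathrm I_3$. This excludes the first case, in which $J_0$ would have a fiber $\mathrm I_9$.

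Now take a minimal equation of $J_0$, with $\deg a_i\le i$. We have $a_2\ne0$, since there is a multiplicative fiber. As $\chi(\OOO_J)=2<3$, the equation becomes non-minimal at some place after the base change. There $J_0$ has a fiber of type II. The fiber of $J$ is singular too, since a Frobenius twist is isogenous to the original curve. Thus $3\ord\Delta>12$. As $\ord a_6=1$, this forces $\ord a_2\ge2$, so $a_2$ is a square.

After a translation of $x$, the equation of $J$ is therefore $y^2-c^2x^2=(x+b)^3$ with $b,c\in k(t)$. The point $(-b,bc)$ has order $3$. By Tsen's theorem it yields a non-vertical class $\xi\in\NS(X)$ with $3\xi$ vertical. Since $f$ is primitive, $\xi$ has non-zero image in $R^\vee/R$. So one of the six pairs is linked, and $\nu(X)\ge8$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}\,(1)}\label{sec:seven}
By \cite{SZ} we may assume $\sigma(X)=7$. Then $\NS(X)\cong U(3)\oplus E_6^\vee(3)\oplus7A_2$. Choose a general vector of positive square in the first two summands, and make it nef by reflections. We obtain a primitive $7A_2$-configuration $R=\bigcup(C_j\cup C_j')$ with no linked pair. Let $X\to Y$ be its contraction.

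The crystalline cohomology of $X$ is unimodular, so $\NS(X)$ spans a submodule of colength $7$ in it. Hence $\NS(X)$ spans a subspace of dimension at least $15$ in $H^2_{dR}(X)$, and at least $14$ in $H^1(X,\Omega_X^1)$. The seven classes $c_1(C_j-C_j')$ lie in the orthogonal complement of the latter, which has dimension at most $6$. So they are linearly dependent, and the residue sequence gives a non-zero $1$-form with logarithmic poles along $R$.

It follows that $H^0(Y,T_Y)\ne0$. This restricted Lie algebra has finite dimension, so it contains an element $\partial\ne0$ with $\partial^3\in k\partial$ \cite{RS76}. Let $F$ be the foliation generated by $\partial$, and put $S=Y/F$.

Suppose that $S$ is not rational. Its resolution has $b_1=0$, so $2K_S$ is effective by Castelnuovo's criterion. Remove the singular points of $Y$ and of $F$. Since $-K_F$ is effective, \eqref{eq:can} gives $K_F\sim0$ and $2K_S\sim0$. From $K_S+2K_G\sim0$ we get $4K_G\sim0$, and from $\pi^*K_G\sim0$ we get $3K_G\sim0$. So $K_G$ has a nowhere vanishing section. This section contradicts Lemma \ref{lem:form}. \qed

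\section{The adjoint divisor}\label{sec:adjoint}
In \S\S\ref{sec:adjoint}--\ref{sec:class} we assume that $\nu(X)\le6$, and that $F$ is a foliation on $X$ with rational quotient. Let $D$ denote $K_F$ on $X$, and let $m$ be the number of centers. On $S'=X'/F$ we put
$$H=K_{S'}+K_G,\qquad Z=\dv\zeta\sim K_{S'}+2K_G,$$
where $\zeta$ comes from the regular $2$-form on $X$. Thus
$$\pi^*H=K_F+2K_{X'},\qquad\pi^*Z=3K_{X'},\qquad K_{S'}=2H-Z.$$

Starting from $X'$, contract $(-1)$-curves of weight at most $2$ as long as possible. Let $X_1$ be the resulting surface, and put $K=K_{X_1}$. A $(-2)$-curve on $X_1$ is either exceptional over $X$ or disjoint from the exceptional locus. We use the same letter for a divisor and its total transforms.

\begin{proposition}\label{prop:nef}
There is a configuration $\NNN$ of $(-2)$-curves on $X_1$ whose connected components are of the following kinds:
\begin{itemize}
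\item[$A_1$:] a tail;
\item[$A_2$:] two tails through one radial point;
\item[$E_6$:] three branches of the kinds $A_2,A_2,A_1$ above, joined by a non-invariant curve $C$ with $K_FC=2$.
\end{itemize}
It has the following property. Write $K_F+2K=L+N$, where the $\Q$-divisor $N$ is supported on $\NNN$ and $L$ is orthogonal to $\NNN$. Then $L$ is nef.
\end{proposition}
\begin{proof}
We start from the empty configuration and enlarge it as long as $L$ is not nef. The coefficients of $N$ are $1/2$ on a component $A_1$ and $1$ on a component $A_2$. Let $X_1\to Y$ contract $\NNN$, and put $S=Y/F$. This surface is $\Q$-factorial of Picard number at least $10$, and $\pi^*K_S=2L-3K$.

Take an extremal ray on $Y$ on which $L$ is negative. We claim that it is spanned by a curve $C$ with $C^2<0$ and $KC\le0$. This is clear if $K$ is negative on the ray. Otherwise $K_S$ is negative on it, and by the contraction theorem \cite{Tan} it is spanned by a negative curve $\bar C\subset S$. Passing to the minimal resolution, we see that
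\begin{equation}\label{eq:length}
K_S\bar C\ge-1\quad\text{for every curve $\bar C\subset S$ with $\bar C^2<0$.}
\end{equation}
So $3K\pi^*\bar C=2L\pi^*\bar C-3K_S\bar C<3$. Since $K$ is Cartier on $Y$, the claim follows.

On $X_1$ the curve $C$ is thus a $(-1)$-curve or a $(-2)$-curve, and $\NNN\cup C$ is negative definite. In the first case $NC\le1$ and $K_FC\ge3$, so $LC\ge0$. Hence $C$ is a $(-2)$-curve, and $K_FC<NC$. It meets no component $E_6$, since $\nu(X)\le6$.

If $C$ is not invariant, then $K_FC\ge2$ by \eqref{eq:tang}, and $C$ completes a component $E_6$ as described. If $C$ is invariant, it meets tails only at their radial points. So it meets no $A_2$, and it meets $r\le3$ components $A_1$. The centers on $C$ have total weight less than $2+r/2$, their number is $1$ modulo $3$, and at least $r$ of them are radial. By Lemma \ref{lem:centers}, $C$ is a tail. In either case we add $C$ to $\NNN$.
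\end{proof}

We keep the notation $Y$ and $S$, and introduce the following numbers.
\begin{itemize}
\item $u$ is the number of centers of $X_1\to X$, plus the number of centers of weight $2$ of $X'\to X_1$.
\item $v$ is the number of centers of weight $0$ of $X'\to X_1$. By Lemma \ref{lem:centers}, their exceptional curves carry $2v$ distinct centers of weight $1$.
\item $n$ is the number of the other centers of weight $1$ of $X'\to X_1$. Exactly $n_0$ of them are not radial points on $\NNN$.
\item $n_1$ is the number of components $A_1$, and $\delta=2n_0+3n_1/2$. Then $N^2=\delta-2n$.
\item $s=LK\ge0$. This is the sum of $a_i-2$ over the $u$ centers above.
\end{itemize}
Proposition \ref{prop:thirty} gives $(\pi^*H)^2=5\sum(a_i-1)-24$, and therefore
$$4s+7u+5v+3n=30,\qquad 0\le L^2=6+s-2u-4v-\delta.$$
Since $s=0$ when $u=0$, the possibilities are the following.
$$
\begin{array}{c|ccc|cccccc}
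\text{case}&0_1&0_2&0_3&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}\\ \hline
u&0&1&3&1&2&1&2&1&2\\
v&0&1&0&0&0&1&1&0&0\\
s&0&0&0&2&1&3&2&5&4\\
n&10&6&3&5&4&2&1&1&0\\
m&10&10&6&6&6&6&6&2&2\\
L^2+\delta&6&0&0&6&3&3&0&9&6
\end{array}
$$
Let $P$ and $N_X$ be the images of $L$ and $N$ on $X$. Then $P$ is nef and $D=P+N_X$.

In cases I--V, choose a $(-1)$-curve $E\subset X_1$. Let $a$ be its weight and $p\in X$ its image. If $X_1\to X$ is a single blow-up, then $a=s+2$ and $P=L+sE$. Otherwise we are in case II or IV, and there are two blow-ups. Every $(-2)$-curve has $K_FC\ge-1$, so the weights are $(2,3)$ and $(3,3)$ respectively. For $(2,3)$ the centers are infinitely near, and the first exceptional curve is a component $A_1$ of $\NNN$.

The curve $E$ is not invariant. Indeed, the centers of $X'\to X_1$ have total weight less than $a+2$, except when their weights are $2,1,1,1,1$ in case II. There the sum $a+2=5$ needs four centers. So Lemma \ref{lem:centers}\,(1) applies in all cases.

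\section{Reduction to cases III and V}\label{sec:exclude}
\begin{proposition}
We have $s>0$.
\end{proposition}
\begin{proof}
In case $0_1$ we have $\delta\le6$. So $\NNN$ contains at least seven radial points, and $\nu(X)\ge7$.

In cases $0_2$ and $0_3$ we have $\delta=0$, and $L=P$ is integral and isotropic. By Lemma \ref{lem:fibration}, $P=0$. Thus $F$ is defined by a form $\eta$ with divisor $-N_X$, and $d\eta$ is a constant multiple of the regular $2$-form. Since $u>0$, there is a non-radial singular point of $F$ on $X$. It lies outside $N_X$, and $d\eta$ vanishes there. So $\eta$ is closed.

By Lemmas \ref{lem:prim} and \ref{lem:form}, $\NNN$ must contain an $E_6$. As $\nu(X)\le6$, we are in case $0_3$ and $\NNN=E_6$. Moreover $X_1=X$, because a $(-1)$-curve orthogonal to $L$ would meet $\NNN$. Outside $\NNN$ there are exactly three centers, all of weight $2$. If one of their exceptional curves carries a center, then it is invariant and carries two. So $X'$ has two disjoint $(-1)$-curves of weight $2$. Their images are disjoint components of $Z$ of arithmetic genus $1$, whence $h^0(K_{S'}+Z)\ge2$. But $K_{S'}+Z=2H$ and $L=0$, a contradiction.
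\end{proof}

\begin{lemma}\label{lem:sections}
We have $h^0(H)\ge1$ in cases {\rm I} and {\rm II}, and $h^0(H)\ge2$ in cases {\rm III--VI}.
\end{lemma}
\begin{proof}
Proposition \ref{prop:thirty} gives $\chi(H)=(10-m)/4$. Also $h^2(H)=h^0(-K_G)=0$, because $K_{S'}=Z-2K_G$ is not effective. This settles the cases with $v=0$.

If $v=1$, let $E_0$ belong to the center of weight $0$, and $E_1,E_2$ to the two centers on its exceptional curve. Then $2E_0+E_1+E_2=\pi^*\Delta$ with $\Delta$ effective. One computes $\chi(H-\Delta)=\chi(H)+1=2$. Finally $h^2(H-\Delta)=0$, because $L\pi^*(\Delta-K_G)=L^2-3s<0$.
\end{proof}

For a non-zero $t\in H^0(H)$, the quotient $\eta_t=\zeta/t$ is a closed $1$-form on $X'$ with divisor $3K_{X'}-\pi^*\dv t$. On $X$ it has no curves of zeros, and its polar divisor $\Gamma$ belongs to $|D|$.

\begin{lemma}\label{lem:cartier}
{\rm(1)} The form $\eta_t$ is exact or is a constant multiple of some $d\varphi/\varphi$.

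{\rm(2)} Let $C\subset X'$ be a non-invariant exceptional curve, and let $t,t'\in H^0(H)$ with $t'|_C\ne0$. Then $(t/t')|_C$ is a cube in $k(C)$.
\end{lemma}
\begin{proof}
In the coordinates of \S\ref{sec:fol}, write $t=h\,(d(x^3)\wedge dy)\otimes dy$, and define $h'$ in the same way from $t'$. Then $tt'=hh'\,dy\otimes((dx\wedge dy)\otimes dx)^{\otimes3}$. So the Cartier operator takes $tt'$ to a global section of $2K_{X'}$. This means that
$$\CCC(hh'\,dy)=cf^2dy,$$
where $f\,dx\wedge dy$ is the regular $2$-form and $c\in k$. For $t'=t$ we have $\eta_t=(f/h)^3h^2dy$, so $\CCC\eta_t=c\eta_t$. This proves (1).

The form $(h,h')\mapsto\CCC(hh'\,dy)$ on the three-dimensional $k(C)^3$-space $k(C)$ is non-degenerate. Since $f|_C=0$, the restrictions of global sections span an isotropic subspace. This subspace has dimension at most $1$, which proves (2).
\end{proof}

In the logarithmic case we write $\Gamma=\Gamma_1+\Gamma_2$ according to the residues $\pm1$. Then $\Gamma$ is reduced, and $\Gamma_1-\Gamma_2$ is divisible by $3$ in $\NS(X)$.

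\begin{lemma}\label{lem:B}
There is a reduced invariant divisor $B'$ on $X'$ such that $\pi^*K_G+2B'$ is divisible by $3$ and the image $B\subset X$ satisfies $2PB\le PD$. In particular,
\begin{equation}\label{eq:BE}
2B'E_i\equiv a_i+1\bmod3.
\end{equation}
If $m=6$, then the class $\xi=(D-2B)/3$ satisfies $\xi^2\ge-4$.
\end{lemma}
\begin{proof}
The order of $\eta_t$ along a non-invariant curve is divisible by $3$. Since $\CCC\eta_t=c\eta_t$, the only order congruent to $2$ modulo $3$ that can occur is $-1$. Let $B'$ be the sum of the curves along which the order is $1$ modulo $3$. In the logarithmic case, add the polar curves of one of the two residues, choosing the one of smaller $P$-degree. This divisor has the stated properties.

If $m=6$, then \eqref{eq:tangG} gives $(\pi^*K_G+2B')^2\ge(\pi^*K_G)^2=-45$. Hence $\xi^2\ge-5$, and $\xi^2$ is even.
\end{proof}

Let $W\subset\F_3^m$ consist of the vectors $(x_i)$ with $\sum x_iE_i\in\pi^*\NS(S')$. It is an isotropic ternary code.

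\begin{lemma}\label{lem:code}
Suppose that $m=6$ and that $X_1\to X$ is a single blow-up.

{\rm(1)} The words of $W$ vanish at the radial points on $\NNN$. If $\NNN$ contains a linked pair of tails, then $\nu(X)\ge8-2\dim W$.

{\rm(2)} Suppose that we are in case {\rm I} or {\rm III}, and that $L^2\le s$. Then $W$ contains no word $E\pm E_i\pm E_j$ with $a_i=a_j=1$.
\end{lemma}
\begin{proof}
(1) The first assertion follows by intersecting with the tails. Since $\NS(S')$ is unimodular, $\pi^*\NS(S')$ is its own orthogonal complement modulo $3$. So its projection to $\F_3^6$ is $W^\perp$. Its projection $\Lambda$ to $\NS(X)$ therefore has $\nu(\Lambda)=6-2\dim W$. The difference of the two tails lies in $\pi^*\NS(S')\cap\NS(X)$, and \eqref{eq:linked} applies.

(2) Suppose $E\pm E_i\pm E_j=\pi^*y$. Then $y^2=-1$, and the integer $K_{S'}y=(2a-1\pm1\pm1)/3$ equals $3$. Since $L\pi^*y>0$, Riemann--Roch gives $h^0(K_{S'}+y)\ge2$. But $L\pi^*(K_{S'}+y)=2L^2-2s$ is either negative, or zero with $L$ big. Both are impossible.
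\end{proof}

\begin{proposition}
Cases {\rm I} and {\rm II} do not occur.
\end{proposition}
\begin{proof}
First consider case II with two blow-ups. Here $L=P-(E_1+E_2)/2$ and $PD=P^2=L^2+1/2\le2$. Let $m_1\ge m_2$ be the multiplicities of $B$ at the two centers. Let $\epsilon\in\{0,1\}$ be the coefficient of the exceptional tail in $B'$. By \eqref{eq:BE}, $m_1\equiv\epsilon$ and $m_2\equiv2-\epsilon$. Since
$$LB+(m_1+m_2)/2=PB\le P^2/2\le1,$$
we get $m_1=m_2=1$, $LB=0$ and $L^2>0$. The component of $B$ through $p$ then maps to a negative curve $\bar C\subset S$ with $K_S\bar C=-2$. This contradicts \eqref{eq:length}.

From now on $X_1\to X$ is a single blow-up. In case II, \eqref{eq:BE} gives $PB\ge2$, while $P^2=4-\delta$. So $\delta=0$. In case I, \eqref{eq:BE} also gives $PB\ge2$, and $P^2=10-\delta$.

We claim that $\NNN$ has a linked pair of tails. Suppose not. Then it has no component $E_6$. Since $\xi\equiv D\bmod2$, the class $\xi$ has odd degree on every tail. Its degrees on the two tails of an $A_2$ agree modulo $3$. So its projection to an $A_1$ has square at most $-1/2$, and its projection to an $A_2$ has square at most $-2$. By the Hodge index theorem,
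$$-4\le\xi^2\le(P\xi)^2/P^2+N^2.$$
In case II the right side is at most $4/9-8$, which is absurd. In case I we have $0\le P\xi\le(6-\delta)/3$ and $N^2=\delta-10$. This forces $\delta=6$ and equality throughout. Hence $\xi$ is obtained from $N$ by changing signs on some connected components, and $(n_0,n_1)$ is $(0,4)$ or $(3,0)$. In the first case half the sum of four disjoint $(-2)$-curves is a root, which is impossible as in Lemma \ref{lem:prim}. In the second, $P=D-N$ is divisible by $2$, although $P^2=4$. The claim is proved.

By Lemma \ref{lem:code}\,(1) it remains to show that $W=0$. A non-zero word has Hamming weight at least $3$. In case II the words are supported on two coordinates, so $W=0$. In case I they are supported on $1+n_0\le4$ coordinates. If $W\ne0$, then $n_0\ge2$ and $L^2\le2$. By Lemma \ref{lem:code}\,(2), the word does not involve $E$. Since its product with $\pi^*K_{S'}$ is divisible by $3$, it is $\pm\pi^*y$ with $\pi^*y=E_i+E_j+E_l$. Then $y^2=-1$ and $K_{S'}y=1$, so $K_{S'}+y$ is effective. But $L\pi^*(K_{S'}+y)=2L^2-6<0$.
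\end{proof}

In cases III, IV and V we have $L(L-3E)<0$. So $H^0(H)$ restricts injectively to forms of degree $a-2$ on $E\cong\P^1$. Lemma \ref{lem:cartier}\,(2) gives
\begin{equation}\label{eq:h0}
h^0(H)\le1+\lfloor(a-2)/3\rfloor.
\end{equation}

\begin{proposition}
Cases {\rm IV} and {\rm VI} do not occur.
\end{proposition}
\begin{proof}
In case IV we have $a\le4$, so \eqref{eq:h0} contradicts Lemma \ref{lem:sections}.

In case VI the divisor $H$ is nef, with $H^2=2$ and $K_{S'}H=0$. Both exceptional curves are non-invariant by Lemma \ref{lem:centers}. The weights $(a_1,a_2)$ are $(4,4)$, $(5,3)$ or $(6,2)$, and for $(4,4)$ the centers are not infinitely near, by \eqref{eq:tang}. Define $Z_i$ by $\pi^*Z_i=3E_i$. Then $H(H-Z_i)=4-a_i$, and Riemann--Roch gives
$$h^0(H-Z_1)+h^0(H-Z_2)\ge2.$$

For $(4,4)$ we obtain an effective divisor $\Delta$ with $H\Delta=0$, $\Delta^2=-5$ and $K_{S'}\Delta=-7$. Every curve orthogonal to $H$ has $K_{S'}C=-ZC\le0$. Contract $(-1)$-curves among them until only $(-2)$-curves remain. Let $c_j$ be the products of $\Delta$ with the total transforms of the contracted curves. Then $\sum c_j=-7$ and $\sum c_j^2\le5$, which is absurd.

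In the other two cases $h^0(H-Z_2)\ge2$. These sections restrict injectively to the image of the strict transform of the first exceptional curve. If the centers are infinitely near, the restriction has degree $a_1-a_2-3\le1$, contrary to Lemma \ref{lem:cartier}\,(2). So the centers are distinct. The moving part $M$ of $|H|$ is then a pencil with irreducible general member, and $3\le MZ_1\le a_1-2$.

For $(5,3)$ we have $HM=1$, so $M^2=0$. The number $K_{S'}M=-1-MZ_2$ is even and at least $-2$. Thus $Z_2$ is a section of the pencil, although it has arithmetic genus $2$.

For $(6,2)$ take a general $t$. The divisor $\Gamma$ has multiplicity $4$ at the first center. By \eqref{eq:BE}, $B$ and $\Gamma-B$ both have multiplicity $2$ there. By the construction of $B$, one of them contains the image of $\pi^*M$. This image has multiplicity at least $3$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}
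We are in case III or V, and $h^0(H)=2$. Let $M'$ be a general member of the moving part of $\pi^*|H|$, and let $M_1$ and $M$ be its images on $X_1$ and $X$. The pencil restricts to a purely inseparable map of degree $3$ on $E$, so $3\le M_1E\le s$.

The divisor $M_1$ is reduced and irreducible. Otherwise $M_1=3C$ with $CE=1$, so $C^2$ is odd and $9\le M_1^2\le L^2$. Then we would be in case V with $L\equiv M_1$, whereas $LE=5$.

We shall need the following remark. Let $C\not\subset\NNN$ be a $(-2)$-curve on $X_1$ with $LC=0$. When $L$ is big, $\NNN\cup C$ is negative definite, and $K_FC=NC$. Suppose also that $n_1\le1$. If $C$ were invariant, then $NC=0$, and Lemma \ref{lem:centers} would require two centers of weight $0$ on $C$. So $NC\ge2$, that is,
\begin{equation}\label{eq:twocurve}
\text{$C$ meets two components $A_2$ of $\NNN$.}
\end{equation}
There is at most one such curve in case III, and there is none in case V.

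\subsection*{Case III}
Here $M_1E=3$, so $M_1^2$ is odd. Suppose $\delta>0$. Then $1=M_1^2\le LM_1\le L^2\le3/2$. Since $3\mid M'^2$, the curve $M_1$ passes simply through exactly one center. This center has weight $1$, because $M'$ has degree divisible by $3$ on invariant curves. So $(L+N)M_1+1$ is divisible by $3$, and $M_1$ meets $\NNN$. Its self-intersection on $Y$ is then at least $3/2$. It follows that $\delta=3/2$, that $M_1\equiv L$ on $Y$, and that $M_1$ passes through the radial point of a component $A_1$.

Thus $\NNN$ is $2A_2$ or $A_1+A_2$, and $L$ is big. The three centers of $X'\to X_1$ outside $\NNN$ resolve a saddle, which gives a point of type $A_2$ on $S$.

For general $t$ the form $\eta_t$ has a simple pole along $M$, so it is logarithmic. The tails $C,C'$ of an $A_2$ have $\Gamma C=\Gamma C'=-1$. They therefore form a connected component of $\Gamma$, and they have opposite residues. So they are linked by $(\Gamma_1-\Gamma_2)/3$. In the notation of Lemma \ref{lem:sections}, $W$ is supported on $E,E_0,E_1,E_2$ and contains $E_0-E_1-E_2$. If $\dim W=2$, it would contain one of $E\pm(E_1-E_2)$. By Lemma \ref{lem:code} we get $\nu(X)\ge6$, that is, $\sigma(X)=8$.

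Let $\tilde S$ be the minimal resolution of $S$, and let $S\to V$ contract all curves orthogonal to $L$. The surface $S$ is smooth at the images of the components $A_2$.
\begin{itemize}
\item If $\NNN=A_1+A_2$, then $K_{\tilde S}^2=-13$. The pencil is a ruling, and the $(-2)$-curve over the image of $A_1$ is a section. So $V=\P(1,1,2)$, and $L$ comes from $\OOO(1)$.
\item If $\NNN=2A_2$, then $K_{\tilde S}^2=-11$. Here $L$ comes from a nef divisor $H_0$ on $\tilde S$ with $H_0^2=1$ and $K_{\tilde S}H_0=-1$. The divisor $K_{\tilde S}+H_0$ is effective and orthogonal to $H_0$. So $V\subset\P(1,1,2,3)$ is a del Pezzo surface of degree $1$ with rational double points.
\end{itemize}
Hence $\tilde S$ is obtained from the minimal resolution of $V$ by $21$ or $12$ blow-ups respectively. The exceptional curves are $(-1)$-curves and $(-2)$-curves. The latter lie over the saddle or are as in \eqref{eq:twocurve}. Consider a $(-1)$-curve that is a whole fiber over $V$ and avoids the images of the components $A_2$. It has $K_G$-degree $1$, and $G$ is regular along it, so it maps to a radial point. It follows that
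\begin{equation}\label{eq:count}
\text{$G$ has at least $17$, respectively $4$, radial points on $V$.}
\end{equation}

Let $g=0$ be the equation of $\bar E\subset V$, which is the image of $Z$. Let $w_0,w_1$ be the coordinates of degree $1$. By the Euler sequence, $G$ is generated by a homogeneous derivation $\Theta$ of degree $\deg g-1$. The non-zero element $w_0\Theta(w_1)-w_1\Theta(w_0)$ vanishes on $\bar E$, so it is $g$ times a linear form. We may therefore assume $\Theta(w_0)=0$ and $\Theta(w_1)=g$. Put $w_0=1$, $w_1=w$ and $\partial=\Theta/g$. Then $\partial w=1$, and hence $\partial^3=0$. Below, a prime denotes $d/dw$.

\smallskip
\emph{The cone.} We have $g=x^3-b(w)$ with $\deg b\le6$, and $\Theta=g\partial_w+h\partial_x$ with $h$ of weighted degree at most $7$. By \eqref{eq:closed}, $h_x=-b'$. So $h=l(w)g-b'x+c(w)$ with $l$ linear. Adding a quadratic polynomial to $x$, we make $l=0$.

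Put $\rho=c/b'$. Then $\partial((x-\rho)/g)=-\rho'/g$. The condition $\partial^3=0$ gives $(\rho'g^2)''=0$, that is, $(\rho'b)''=(\rho'b^2)''=0$. These equations imply $\rho'b'^2=0$. So $\rho=\gamma/d$ with coprime $\gamma,d\in k[w^3]$ and $d\mid b'$, and $g/(d\cdot x-\gamma)$ is a first integral.

On the line $w=\infty$, the linear part at every singular point has trace zero. Away from the vertex, these points are the roots of $X(X^3-b_6)+c_7$, where $X=x/w^2$ and $b_6,c_7$ denote coefficients of $b,c$. If $c_7\ne0$, they are four saddles outside $\bar E$. Each would give a further connected component of $Z$, but $Z$ has at most four in all. So $\deg c\le6$.

The radial points are thus affine, and they lie on $g=d\cdot x-\gamma=0$. Their number is at most $\deg(\gamma^3-d^3b)$, so \eqref{eq:count} gives $\deg\gamma\ge6$. Since $c=\gamma b'/d$, we conclude that $\deg\gamma=6$ and, after scaling, $d=b'$. This is case (A).

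\smallskip
\emph{The del Pezzo surface.} The curve $\bar E$ avoids the base point of the pencil, and $w$ is inseparable on it. So we may take $g=y$ and write
$$V:\quad y^2-(lx+c)y=x^3+b,$$
where $l,c,b\in k[w]$ have degrees at most $1,3,6$. Since $\bar E$ is invariant, $\partial y=\alpha x+r(w)$ with $\alpha\in k$ and $\deg r\le2$. Differentiating the equation gives
\begin{equation}\label{eq:diff}
(y+lx+c)\,\partial y+l\,\Theta x+(l'x+c')y+b'=0.
\end{equation}
If $l=0$, this gives $b'=cc'$. Then the equation of $V$ says that $(y+c)^2$ is a cube, and $V$ is not normal. So $l\ne0$, and \eqref{eq:closed} says that $y(\partial y\cdot dw-dy)/l$ is closed. This means
$$\alpha=-l',\qquad lr=\alpha c.$$
If $l'=0$, then $\partial y=0$. So $G$ is defined by $dy\in H^0(\Omega^1_V(3))$, which has isolated zeros and is locally exact. Then $G$ has no radial points, contrary to \eqref{eq:count}.

We may therefore take $l=w$. Then $w\mid c$, and a translation of $x$ makes $c=r=0$. Now \eqref{eq:diff} gives
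$$\partial y=-x,\qquad\partial x=(x^2+q)/y,\qquad b'=-qw,$$
where $q\in k[w]$ has degree at most $4$. Since $\partial^3y=-q'/y$, we have $q\in k[w^3]$. Hence $b=qw^2+\beta$ with $\beta\in k[w^3]$, and $xy-qw$ is a first integral. This is case (B).

\subsection*{Case V}
There are two centers: the point $p$, of weight $7$, and a radial point $r\in X_1$. Both sections of $H$ vanish on the exceptional curve $E_r$. Their Wronskian along $G$ is a non-zero section of $H+Z$. It vanishes doubly on the image of $E_r$, and it vanishes on $\bar E$ by Lemma \ref{lem:cartier}\,(2). So it equals $\zeta t_1$ with $t_1\in H^0(H)$. For a suitable basis $t_0,t_1$ and $w=t_0/t_1$ we get
$$\eta_{t_0+\lambda t_1}=dw/(w+\lambda).$$
For general $\lambda$ we have $M\le\Gamma_1$. Comparing residues, the polar divisor of $w$ on $X$ is
\begin{equation}\label{eq:polar}
M_\infty=\Gamma_2+2(\Gamma_1-M)+3A\quad\text{with $A$ effective.}
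\end{equation}

The multiplicities of $\Gamma_1$ and $\Gamma_2$ at $p$ add up to $5$ and agree modulo $3$. So they are $4$ and $1$. Let $\Phi$ be the component of $\Gamma_2$ through $p$. At $r$, both multiplicities are $1$ modulo $3$. An invariant curve $C\subset X$ with multiplicities $c$ at $p$ and $e$ at $r$ satisfies, by \eqref{eq:tangG},
\begin{equation}\label{eq:star}
(D-C)C\le c(8-c)+e(2-e),\qquad C^2\equiv c^2+e^2\bmod3.
\end{equation}

The form $dw/(w+\lambda)$ vanishes along $E$. If $r\in E$, then $\Gamma$ has multiplicity $2$ at $r$, and the form vanishes along $E_r$ as well. The zero divisor of a logarithmic form avoids the smooth points of its polar divisor. So, on $X'$, the curve $\Phi$ meets a component of $\Gamma_1$ at a point over $p$. The local intersection number is at least $3$, both curves being invariant.

Suppose $M_1E=3$. Then this component is a curve $\Phi_1\ne M$, and $\Phi\Phi_1\ge4$. The curves $\Phi,\Phi_1$ have coefficients $1,2$ in $M_\infty$. So $M\Phi\ge-2+8$, and $(D-\Phi)\Phi\ge10$, contrary to \eqref{eq:star}.

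Hence $M_1E=4$, and the pencil $|M'|$ has a base point on $\Phi$. So $M^2\ge19$, and $M$ meets $\Phi$ with multiplicity at least $7$ at $p$. A curve disjoint from $M$ is a $(-2)$-curve. Thus \eqref{eq:star} shows that every component of $\Gamma$ other than $M$ and $\Phi$ passes simply through $r$. It also shows that $\Gamma$ has multiplicity $2$ at $r$, and that the intersection numbers of distinct components add up to $8$.

Since $D^2=32$, the squares of the components of $\Gamma-M$ add up to $16-M^2\le-3$. There are at most three such components, and by \eqref{eq:star} none has square $0$. So there are two or three, all $(-2)$-curves, and $r\notin\Phi$. In particular $r\notin E$. By \eqref{eq:polar}, one of the following holds:
\begin{itemize}
\item[(i)] $\Gamma=M+\Phi+O$, $M^2=20$, $MO=1$ and $M_\infty=3A+\Phi+O$;
\item[(ii)] $\Gamma=M+\Phi+O+C$, $M^2=22$, $OC=1$ and $M_\infty=3A+\Phi+2O+C$.
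\end{itemize}
In both cases $M\Phi=7$, and we compute $A^2=0$, $A\Phi=3$ and $AO=1$. The Gram matrix of $A,O,\Phi$ is invertible modulo $3$, so $\sigma(X)\le9$. This is case (C), and Theorem \ref{thm:class} is proved. \qed

\begin{proposition}\label{prop:moduli}
The surfaces in case {\rm V} belong to finitely many families, each with at most four moduli.
\end{proposition}
\begin{proof}
We first show that $h^0(K_{X'}+K_F)\le1$. A section of this sheaf gives a member of $|D-6E|$ on $X_1$. Such a member contains $\Phi$ and the tails.

In case (i) the residual divisor has class $M_1-E$. It is orthogonal to the nef and big divisor $M_1$, so it does not move.

In case (ii) the surface $S$ is smooth with $K_S^2=-11$. We have $L=\pi^*H_0$, where $H_0^2=3$ and $K_SH_0=1$. The divisor $K_S+H_0$ is effective and has square $-6$. It becomes nef after contracting $(-1)$-curves orthogonal to $H_0$, so at least six contractions are needed. By \eqref{eq:twocurve} they come from disjoint curves. Hence $X_1$ has six curves $e$ with $Le=0$ and $Ee=1$. These are fixed components of $|D-6E|$, which has degree $6$ on $E$. The restriction of sections to $E$ is injective, because $K_F$ is not effective by \eqref{eq:can}. This proves the bound.

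On $X'$ and $S'$ we have $\chi(F)=-3$, $\chi(G)=2$ and $h^0(F)=h^0(G)=0$. By duality, $h^2(F)\le1$ and $h^2(G)=2$. Thus $h^1(F)\le4$ and $h^1(G)=0$.

Consider deformations of the pair $(X',F)$. A first-order deformation $\partial_x+\epsilon h\partial_y$ is closed under third powers exactly when $h$ is an $x$-derivative, and it is then locally trivial. The sheaf of infinitesimal automorphisms consists of the fields $f\partial_x+g(x^3,y)\partial_y$, and is an extension of $G$ by $F$. So the versal deformation has dimension at most $h^1(F)+h^1(G)\le4$.

Finally, $M$ is nef and big, and $M^2$, $MD$ and $D^2$ are bounded. So the pairs $(X,F)$ are points of a parameter scheme of finite type. After stratifying their closure and making finite base changes, we can perform the blow-ups in families. The completion of the base at one of our points maps to the versal deformation. Hence each family has at most four moduli.
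\end{proof}

\section{Proof of Theorems \ref{thm:example} and \ref{thm:main}}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:example}]
The Hasse invariant of \eqref{eq:example} is $t^4$, and the fiber over $t=0$ is smooth. So the equation is everywhere minimal, and it defines a $K3$ surface $X$. The Weierstrass model has a point $A_2$ over $\ell_2=0$ and a point $A_1$ over $t=\infty$.

Put $x=t\ell_2U$ and $y=t^3\ell_2^2w$. Define quadratic polynomials $b,c$ by $\ell_2w^2+\ell_1w+\ell_0=b(w)-t\,c(w)$. The equation becomes
\begin{equation}\label{eq:U}
U^3-w=t^3x_1,\qquad\text{where }x_1=wU+b-tc.
\end{equation}
Hence $t^3(w^3x_1-c^3)=x_1^3-w^4-b^3$. So $X$ is a Zariski surface, with an equation as in (A).

Let $\tau_1,\dots,\tau_{18}$ be the roots of
\begin{equation}\label{eq:tau}
c(\tau^3)^3-\tau^9b(\tau^3)-\tau^{13}=\lambda_1\tau^{18}+\lambda_2\tau^{15}-\tau^{13}+\lambda_3\tau^{12}+\lambda_4\tau^9+\lambda_5.
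\end{equation}
The coefficients $\lambda_j$ are general. Each root gives a section
$$e_i:\quad w=\tau_i^3,\quad U=\tau_i+t\,c(w)/w.$$
These sections are disjoint from the zero section. They pass through the point $x=y=t=0$ with distinct tangents. Elsewhere they meet only at the two singular points, and they are separated when these points are blown up. Indeed, at $t=\infty$ they are distinguished by $w$. At $\ell_2=0$ they are distinguished by $U$, since \eqref{eq:U} is linear in $w$ there. So $e_ie_j=1$ for $i\ne j$.

The fiber, the zero section and $A_1+A_2$ span a lattice with $\nu=4$. The pair $A_2$ is linked by $e_1$. Hence $\sigma(X)\le8$ by \eqref{eq:linked}.

For the opposite inequality we may take the parameters generic, by semicontinuity. In the variable $T=1/\tau$, the polynomial \eqref{eq:tau} becomes $\psi(T)+\lambda_2T^3+\lambda_1$, where $\psi=\lambda_5T^{18}+\lambda_4T^9+\lambda_3T^6-T^5$. The polynomial
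$$\frac{\psi(T_1)-\psi(T_2)}{T_1-T_2}+\lambda_2(T_1-T_2)^2$$
is irreducible, so the Galois group is doubly transitive. For $\lambda_2=0$, the inertia at $\lambda_1=0$ is a $5$-cycle. By Jordan's theorem the Galois group contains the alternating group.

The only non-zero proper submodule of the sum-zero module in $\F_3^{18}$ is the line of constants. Since $(e_1-e_2)^2=-6$, the class $e_1-e_2$ is not divisible by $3$. So the differences $e_i-e_j$ span a subspace of dimension at least $16$ in $\NS(X)/3\NS(X)$. This subspace is totally isotropic. Its image modulo the radical thus has dimension at most $10$, and must be zero. The radical has dimension $2\sigma(X)$, so $\sigma(X)=8$.

It remains to count moduli, and we may assume $k$ uncountable. The tangents of the $e_i$ and of the fiber at the common point determine the $\tau_i$ up to an affine transformation. The origin is the only zero of the derivative of \eqref{eq:tau}. So these tangents determine $(\lambda_1,\dots,\lambda_5)$ up to the scaling of $\tau$. A $K3$ surface has only countably many elliptic fibrations and $(-2)$-curves. Therefore the family has at least four moduli. It has at most four by the argument below.
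\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (1) was proved in \S\ref{sec:seven}, and (2) is contained in Theorem \ref{thm:class}. The equations (A) have eight parameters. The affine transformations of $w$ and of $x$, combined with a scaling of $z$, act on them with general orbits of dimension four. The equations (B) have five parameters, and $(w,x,y)$ can be rescaled with weights $(1,2,3)$. So each of these families has at most four moduli. Proposition \ref{prop:moduli} and Theorem \ref{thm:example} now give (3).
\end{proof}

\begin{question}\label{question}
Does case (C) of Theorem \ref{thm:class} occur with $\sigma(X)=9$? Equivalently, is there a Zariski $K3$ surface of Artin invariant $9$ in characteristic $3$?
\end{question}

\end{document}
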